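# Short proofs for throwing a sofa through the window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halperin, Sharir and Yehuda proved two principal theorems about moving a convex polytope through a window by an arbitrary rigid motion. First, if the polytope passes through a window of diameter $d$, then each of its planar projections has width at most $d$. Second, for a polytope with $n$ edges and a rectangular window, a motion can be planned in near-quartic time. We give short proofs of both. The first becomes a parity count on an odd cycle. The second becomes a connectivity computation over a product of four triangulations. This also removes the general position assumption and improves the running time to $O(n^4)$.

## 1. Results and previous proofs

Let $H$ be the plane $z=0$ in $\mathbb R^3$. A *window* is a set $W\subset H$, and the *wall* is $H\setminus W$. A placement of a compact convex set $K$ is *free* if it misses the wall. We say that $K$ *passes through* $W$ if some continuous rigid motion $K_t$, $0\le t\le1$, consists of free placements, starts in $\{z>0\}$ and ends in $\{z<0\}$. It *slides* through $W$ if the motion can be a translation in a fixed direction. A *gate* is a window bounded by two parallel lines.

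Halperin, Sharir and Yehuda [HSY] do not single out one main theorem. We therefore prove both their principal structural theorem and their principal algorithmic theorem. Theorem numbers refer to the arXiv version of their paper.

**Theorem A** ([HSY, Theorem 4.1]). *If a compact convex set $K$ passes through a window of diameter $d$, then the orthogonal projection of $K$ onto any plane lies between two parallel lines at distance $d$. Equivalently, for every direction $v$, the set $K$ can slide in direction $v$ through a gate of width $d$ in a plane perpendicular to $v$.*

Two proofs appear in [HSY]. Both first treat smooth, strongly convex bodies. They encode the heights of antipodal silhouette points as a symmetric map from a cylinder to the plane, and show that this map has a zero. One proof extends the map to a sphere and lifts it to a covering space. The other, whose main ingredients are due to Aronov, computes a winding number. Polytopes are then handled by smooth approximation and a limit.

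**Theorem B** (strengthening [HSY, Theorem 8.2]). *Let $K$ be a three-dimensional convex polytope with $n$ edges and let $W$ be a closed rectangle. In $O(n^4)$ time and storage, one can find a rigid motion that takes $K$ through $W$, or determine that none exists.*

The algorithm in [HSY] takes $O(n^3\lambda_q(n)\log n)$ time and $O(n^4)$ storage, where $\lambda_q(n)$ is a near-linear Davenport–Schinzel function. It assumes general position. Its proof classifies the transitions between quadruples of extreme edges and counts them using auxiliary three-dimensional arrangements. Vertices are handled by an infinitesimal truncation of $K$.

I know of no simpler earlier proof of either theorem.

**What is new.**

- Section 2 proves Theorem A by following finitely many points of $K$. It uses no smoothing, silhouette curve, homotopy or winding number.
- Section 3 proves Theorem B by recording four supporting planes and contact points along with each placement. Every cell then has a bounded number of faces, so there are no transitions to classify or count. Arrangements, Davenport–Schinzel sequences, infinitesimals and general position all disappear.

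Section 4 adds a short proof of the two sliding theorems of [HSY]. The three sections are independent, and none uses a result from [HSY]. We do not revisit that paper's algorithms for sliding or its tetrahedron examples.

**Credit.** The use of one feature of $K$ for each side of the window, followed by a connectivity graph, comes from [HSY]. Certifying a closest point by local data is the idea of Lin and Canny [LC]. Separating planes are standard certificates of non-collision; see, for example, [DAWZT]. The cycle of directions in Section 2 is the familiar odd cycle in the Borsuk graph, which joins nearly antipodal points of a sphere.

## 2. Proof of Theorem A

For a unit vector $u$, let $w(u)=\max_{p,q\in K}\langle p-q,u\rangle$ be the width of $K$ in direction $u$. Fix a plane $h$, and let $\omega$ be the minimum of $w(u)$ over unit vectors parallel to $h$. We must show that $\omega\le d$.

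Suppose that $\omega>d$. Put $D=\operatorname{diam}K$, and choose an odd integer $m\ge3$ with $\omega-\pi D/m>d$.

**An odd cycle in $K$.** Let $u_j$ be the unit vector parallel to $h$ at angle $j(\pi+\pi/m)$. Since $m$ is odd, $u_{j+m}=u_j$, so we read indices modulo $m$. Consecutive vectors are nearly opposite: $|u_j+u_{j+1}|\le\pi/m$.

Choose points $p_j,q_j\in K$ that maximize and minimize $\langle\cdot,u_j\rangle$, respectively. For $k=j\pm1$ we have $\langle p_k-q_j,u_k\rangle\ge0$, and hence

$$
\langle p_j-p_k,u_j\rangle
= w(u_j)-\langle p_k-q_j,u_j\rangle
\ge \omega-\langle p_k-q_j,u_j+u_k\rangle
\ge \omega-\frac{\pi D}{m}>d .
$$

Thus every point of the segment $[p_{j-1},p_{j+1}]\subset K$ is at distance more than $d$ from $p_j$.

Now let the points $p_j$ move with $K$. Every section $K_t\cap H$ has diameter at most $d$, so $p_j$ and this segment never meet $H$ at the same time. In other words:

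> $(*)$ Whenever $p_j$ lies in $H$, its two neighbours $p_{j-1}$ and $p_{j+1}$ lie strictly on the same side of $H$.

**A parity count.** Call the edge $\{j,j+1\}$ of the cycle *low* if both $p_j$ and $p_{j+1}$ are strictly below $H$.

Near any time $t_0$, an edge can change status only if one of its endpoints lies in $H$ at time $t_0$. By $(*)$, these edges form disjoint pairs $\{j-1,j\},\{j,j+1\}$, one for each index $j$ with $p_j\in H$. Also by $(*)$, at each time near $t_0$, either both edges of a pair are low or neither is.

The parity of the number of low edges is therefore locally constant on $[0,1]$, hence constant. But this number starts at $0$ and ends at the odd number $m$, a contradiction. $\square$

**Remark.** The proof works in every dimension. It also applies to any continuous curve $\gamma$ of unit vectors with $\gamma(\theta+\pi)=-\gamma(\theta)$: take $u_j=\gamma(j(\pi+\pi/m))$ and use uniform continuity to make $|u_j+u_{j+1}|$ small. So *every path on the unit sphere joining two antipodal points contains a direction in which $K$ has width at most $d$.*

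## 3. Proof of Theorem B

We use the same model as [HSY], a real RAM in which algebraic operations of bounded size take constant time. A set has *constant complexity* if it is defined by a first-order formula over the reals of bounded length, with polynomials of bounded degree. We need the following standard consequence of cylindrical algebraic decomposition, which [HSY] also uses.

**Fact** ([SS], [BPR]). *A set of constant complexity has $O(1)$ connected components, each path-connected and of constant complexity. In $O(1)$ time one can compute these components, choose a point in each, test membership, and join two points of a component by a semialgebraic path inside it.*

Keep $K$ fixed, with the origin in its interior, and move the wall instead. The wall is the union of four relatively open half-planes $O_1^\circ,\dots,O_4^\circ$, one beyond each side of $W$. Denote their closures by $O_1,\dots,O_4$. The free space is

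$$
F=\{g\in SE(3):\ K\cap gO_i^\circ=\varnothing\ \text{ for } i=1,\dots,4\}.
$$

Given $g^+,g^-\in F$, we will find a path between them in $F$ or decide that none exists. This proves the theorem, since all placements on one side of $H$ can be joined to one another. A path $g_t$ gives the motion $g_t^{-1}K$.

### Step 1. Triangulate the point–normal pairs

Let $K^*=\{u:\langle u,x\rangle\le1\text{ for all }x\in K\}$ be the polar polytope, and put

$$
N=\{(p,u)\in K\times K^*:\ \langle u,p\rangle=1\}.
$$

An element of $N$ is a boundary point of $K$ together with an outer normal at that point.

The set $N$ is the union of the convex polygons $f\times f^*$, where $f$ is a vertex, edge or facet of $K$ and $f^*$ is the dual face of $K^*$. These polygons meet in common faces and have $2n+4n+2n$ sides in total. Triangulating them by diagonals makes $N$ a simplicial complex with $O(n)$ simplices.

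For $(p,u)\in N$, let $f_u=\{x\in K:\langle u,x\rangle=1\}$ be the face with normal $u$. Let

$$
L(p,u)=p+\mathbb R_{\ge0}\,(f_u-p)
$$

be the cone of this face at $p$. It has dimension at most two, so it has constant complexity. It depends only on $f_u$ and on the smallest face containing $p$. Hence it is constant on the relative interior of each simplex of $N$, and it can be read off the face lattice of $K$.

### Step 2. Certify the distance to a half-plane

Let $O$ be a closed half-plane in $\mathbb R^3$, with relative interior $O^\circ$. Call $(p,u)\in N$ a *certificate* for $O$ if

$$
\langle u,o-p\rangle\ \ge\ |u|\operatorname{dist}(p,O)\qquad\text{for all }o\in O. \tag{1}
$$

Geometrically, $p$ is a point of $K$ closest to $O$, and the supporting plane with normal $u$ proves it.

**Lemma.**

1. *If $K$ misses $O^\circ$, the certificates for $O$ form a nonempty connected set.*
2. *If $(p,u)$ is a certificate for $O$, then $K$ meets $O^\circ$ if and only if $p\in O$ and $L(p,u)$ meets $O^\circ$.*

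*Proof.* Put $\delta=\operatorname{dist}(K,O)$ and define

$$
P=\{p\in K:\operatorname{dist}(p,O)=\delta\},\qquad
C=\{u:\langle u,o-x\rangle\ge\delta|u|\ \text{ for all }x\in K,\ o\in O\}.
$$

Then $P$ is nonempty and convex, and $C$ is a convex cone. We claim that the set of certificates is $P\times(C\cap\partial K^*)$.

If $(p,u)$ is a certificate, then for all $x\in K$ and $o\in O$,

$$
|u|\,|o-x|\ \ge\ \langle u,o-x\rangle\ \ge\ \langle u,o-p\rangle\ \ge\ |u|\operatorname{dist}(p,O).
$$

This gives $p\in P$ and $u\in C$. Conversely, let $p\in P$ and $u\in C\cap\partial K^*$. Then (1) holds by the definition of $C$. If $o\in O$ is closest to $p$, then $\langle u,o-x\rangle\ge\delta|u|\ge\langle u,o-p\rangle$ for all $x\in K$. So $p$ maximizes $\langle u,\cdot\rangle$ on $K$, which means that $(p,u)\in N$. The claim follows.

*Part 1.* Let $B$ be the closed unit ball. The interior of $K+\delta B$ misses $O$, so a plane separates these two sets. Its normal is a nonzero vector of $C$. Since $K$ has interior points, $C$ contains no two opposite nonzero vectors. Thus $C\setminus\{0\}$ is nonempty and convex, and its radial projection $C\cap\partial K^*$ is nonempty and connected.

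*Part 2.* If $x\in K\cap O^\circ$, then $\delta=0$, so $p\in O$. Taking $o=x$ in (1) gives $x\in f_u\subset L(p,u)$. Conversely, suppose that $p\in O$ and $x\in L(p,u)\cap O^\circ$. Then $p+\varepsilon(x-p)\in f_u\cap O^\circ$ for small $\varepsilon>0$. $\square$

### Step 3. Record the certificates with the placement

Define

$$
X=\{(g,c_1,\dots,c_4)\in F\times N^4:\ c_i\text{ is a certificate for }gO_i\text{ for each }i\}.
$$

By part 1 of the Lemma, the projection $X\to F$ is onto and has connected fibres.

It follows that *the preimage of every connected set $S\subset F$ is connected.* Indeed, (1) is a closed condition, so the preimage is closed in $S\times N^4$. Since $N^4$ is compact, its projection to $S$ is a closed map. Suppose that the preimage splits into two disjoint nonempty closed sets. Each fibre lies in one of them, so their images split $S$ into two disjoint nonempty closed sets. This is impossible.

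### Step 4. Compute the components

A *cell* is a product $\sigma=\sigma_1\times\dots\times\sigma_4$ of four closed simplices of $N$, of any dimensions. There are $O(n^4)$ cells, and each has at most $7^4$ nonempty faces. Put

$$
X_\sigma=X\cap(SE(3)\times\sigma).
$$

This set has constant complexity. For each $i$, it is defined by the condition $c_i\in\sigma_i$, the condition (1) for $gO_i$, and the negation of the collision test in part 2 of the Lemma. That test involves at most seven fixed cones, one for each face of $\sigma_i$.

Build a graph whose nodes are the connected components of all the sets $X_\sigma$. Whenever $\tau$ is a face of $\sigma$, join each component of $X_\tau$ to the component of $X_\sigma$ that contains it. By the Fact, this takes $O(n^4)$ time and storage.

The nodes form a finite cover of $X$ by connected, relatively closed sets, and adjacent nodes intersect. If a component of $X_\sigma$ and a component of $X_{\sigma'}$ share a point, each equals or is adjacent to the component of $X_{\sigma\cap\sigma'}$ containing that point. Hence the components of the graph correspond exactly to the components of $X$.

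Scan the nodes to find one whose projection to $F$ contains $g^+$ and one whose projection contains $g^-$. Search the graph for a path between them.

- If there is none, then by Step 3 no connected subset of $F$ contains both $g^+$ and $g^-$. So no motion exists.
- If there is one, choose a point over $g^+$ in its first node, a point over $g^-$ in its last node, and a common point of each two consecutive nodes. Use the Fact to join successive points inside the nodes. The projection of the resulting path to $F$ is the required motion.

These operations also take $O(n^4)$ time. $\square$

**Remark.** We used only that the wall is a union of four half-planes. For any fixed $k\ge3$, the same proof plans a motion through a convex $k$-gonal window in $O(n^k)$ time. The hidden constants come from general algebraic subroutines, and we make no claim of practical efficiency.

## 4. The two sliding theorems

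The smooth approximation in [HSY] is also used for Theorems 3.1 and 5.1 of that paper. It can be avoided there too, by following long horizontal chords. The planar analogue of part (a) is classical (see Strang [S]), and we claim no novelty for the chord idea.

**Theorem C.** *Let $K$ be a compact convex set with nonempty interior.*

*(a) If $K$ passes through a gate, then it can slide through that gate.*

*(b) If $K$ passes through a rectangle by translations alone, then it can slide through that rectangle in the same orientation.*

*Proof.* (a) Let the gate be $\{0\le x\le a\}\cap H$. Call a segment $[p,q]\subset\operatorname{int}K_t$ *long* if it is horizontal and $x(q)-x(p)>a$.

No long segment lies in $H$, and a convex combination of long segments is long. So at any one time all long segments lie on the same side of $H$. A long segment, held fixed in space, remains long at nearby times. If long segments existed at all times, their side would therefore be constant. This is impossible, since $K$ starts above $H$ and ends below it.

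Choose a time $t$ with no long segment. The open convex set $E=\operatorname{int}K_t-\operatorname{int}K_t$ then misses the line $\{x=a,\ z=0\}$. Hence some plane through this line misses $E$. Since $0\in E$, that plane is not $H$. It therefore has an equation $x+\lambda z=a$, and $x+\lambda z<a$ on $E$.

Thus a translate of $K_t$ lies in the slab $0\le x+\lambda z\le a$. This slab meets $H$ in the gate, so the translate slides through in direction $(\lambda,0,-1)$.

(b) Apply this argument to the two gates whose intersection is the rectangle $[0,a]\times[0,b]$. All the $K_t$ are translates of one another. So for some $\lambda,\mu$, a translate of $K_0$ lies in the prism

$$
0\le x+\lambda z\le a,\qquad 0\le y+\mu z\le b .
$$

It slides through the rectangle in direction $(\lambda,\mu,-1)$. $\square$
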